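\documentclass[aps,manuscript]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Highly Damped Quasinormal Modes and Area Spectrum of the Sen Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area spacing $8\pi l_p^2$ of the rotating charged black hole of heterotic
string theory has been obtained from periodicity in Euclidean time, and was
thought to agree with the spacing given by quasinormal modes. We derive the
highly damped scalar quasinormal frequencies of this black hole on the prolate
angular branches, with error estimates and with no expansion in spin or charge.
An algebraic curve divides the parameter space. On one side the modes form one
vertical tower. On the other they form three: a tilted tower, a vertical tower,
and a vertical tower of exponentially close doublets. In the static case the
accepted $\ln 3$ law fails for every nonzero charge, and we find the law that
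replaces it. Consequently Maggiore's prescription gives a spacing different from
$8\pi l_p^2$ for almost all parameters. The Euclidean period, and with it the
value $8\pi l_p^2$, is recovered from an exact sum rule for the towers.
\end{abstract}
\maketitle

\section{Introduction}

Quasinormal modes describe the ringing of a perturbed black hole
\cite{Kokkotas}. Their highly damped part has also been used to test Bekenstein's
proposal that the horizon area is quantized in equal steps \cite{Bekenstein}. For
the Schwarzschild black hole the asymptotic frequencies obey \cite{MN}
\begin{equation}
e^{8\pi M\omega}=-3 .\label{ln3}
\end{equation}
Hod \cite{Hod} and Kunstatter \cite{Kunstatter} took their real part as the
transition frequency. Maggiore \cite{Maggiore} took instead
$\Delta\omega=\lim(|\omega_{n+1}|-|\omega_n|)$, which gives
\begin{equation}
\Delta A=8\pi l_p^2\label{8pi}
\end{equation}
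in units $G=c=1$, $l_p^2=\hbar$.

For the Kerr black hole, Keshet and Hod \cite{KH} found a single vertical tower
of frequencies governed by an elliptic integral, and Hatsuda \cite{Hatsuda} has
expanded it to all orders. Keshet and Neitzke \cite{KN} related this tower and
the total transmission modes to the Hawking temperature. The derivations of
(\ref{8pi}) from Kerr modes require small angular momentum \cite{Vagenas,Medved}.
For the static stringy black hole \cite{GMGHS}, Refs.~\cite{TN,CJ} concluded that
(\ref{ln3}) holds at any charge, and Wei et al.\ \cite{Wei} deduced (\ref{8pi})
from that conclusion.

Zeng et al.\ \cite{Zeng} bypassed the mode calculation by identifying the period
of the outgoing wave with the Euclidean period. Larra\~naga \cite{Larranaga}
applied this idea to the Sen black hole \cite{Sen}. He obtained (\ref{8pi}) for
any spin and presented it as agreeing with the quasinormal mode approach. More
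recently, Sertkan and Sakall{\i} \cite{SS} obtained a parameter dependent spacing
from a truncation condition for Heun functions. Entropy quantization and spectral
degeneracies of Sen black holes are also studied in \cite{Sakti,Xavier}, and
overtones governed by a complex branch point have been found for holographic
dilaton black holes \cite{Shi}. To our knowledge, the highly damped spectrum of
the Sen black hole has not been derived from the quasinormal boundary conditions.

In this paper we derive that spectrum (Theorems 1 and 2) and the area spacing it
implies (Theorem 3). We first write the quasinormal condition exactly in terms of
two cross-ratios of Wronskians, and then estimate them. Such cross-ratios come
from WKB theory \cite{GMN}, and monodromy conditions for black hole modes from
\cite{MN,Castro}.

\section{The Sen black hole}

With $a=J/M$ and $b=Q^2/2M$, the line element is \cite{Sen}
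\begin{align}
ds^2={}&-\Big(1-\frac{2Mr}{\rho^2}\Big)dt^2
+\rho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)
-\frac{4Mra\sin^2\theta}{\rho^2}dt\,d\varphi\nonumber\\
&+\Big(P+\frac{2Mra^2\sin^2\theta}{\rho^2}\Big)\sin^2\theta\,d\varphi^2,
\end{align}
where
\begin{equation}
P=r(r+2b)+a^2,\qquad \Delta=P-2Mr,\qquad \rho^2=P-a^2\sin^2\theta .
\end{equation}
We assume $0<b<M$ and $0\le a<M-b$. The zeros of $\Delta$ are
$r_\pm=M-b\pm\sqrt{(M-b)^2-a^2}$, and we put $d=r_+-r_-$. The area, surface
gravity and horizon angular velocities are
\begin{equation}
A=8\pi Mr_+,\qquad \kappa=\frac{d}{4Mr_+},\qquad \Omega_\pm=\frac{a}{2Mr_\pm},
\end{equation}
and the first law reads
\begin{equation}
dM-\Omega_+dJ-\frac{Q}{2M}dQ=\frac{\kappa}{8\pi}dA .\label{first}
\end{equation}

The turning points of highly damped waves will be the zeros of
\begin{equation}
q=P^2-a^2\Delta=r\,c(r),\qquad c(r)=r(r+2b)^2+a^2(r+2b+2M).
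\end{equation}
For $a>0$ the real zeros of $c$ are negative. Its discriminant is $-4a^2D$, with
\begin{equation}
D=a^4+a^2(27M^2+18Mb-b^2)-16Mb^3 .
\end{equation}
This separates two kinds of rotating black holes.
\begin{itemize}
\item \emph{Spin dominated}, $D>0$. The zeros of $q$ are $r_1<0$, the origin, and
a complex pair $r_c,\bar r_c$ with $\mathrm{Im}\,r_c>0$.
\item \emph{Charge dominated}, $D<0$. The zeros of $q$ are $r_1<r_2<r_3<0$ and
the origin.
\end{itemize}
Since $D$ increases with $a$, the charge dominated region is connected and
borders on $a=0$. At $a=M-b$ we have $D=4M^2(7M^2-10Mb-b^2)$, so all spins are
charge dominated when $b\ge(4\sqrt2-5)M$.

We shall need the positive elliptic integrals
\begin{align}
(I,I_0,I_1)&=\frac12\int_{q<0}\big(-q,\;a\Delta,\;2aM|r|\big)
\frac{dr}{\Delta\sqrt{-q}},\\
(h,h_0,h_1)&=\int_{r_2}^{r_3}\big(q,\;a\Delta,\;2aM|r|\big)
\frac{dr}{\Delta\sqrt q}\qquad(D<0),
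\end{align}
taken along the real axis. As $a\to0$ at fixed $b$, we have $r_{1,2}\to-2b$ and
$r_3\to0$. The integrands of $I$ and $h$ stay bounded, so
\begin{equation}
I\to0,\qquad h\to2M\ln\frac{M}{M-b}-2b .\label{hstatic}
\end{equation}
These limits define $I$ and $h$ for the static black hole.

\section{Quasinormal modes of a Sen black hole}

\subsection{The wave equation}

The massless Klein--Gordon equation separates \cite{WuCai}. Put $\nu=i\omega$,
$x=\cos\theta$ and $\Phi=e^{-i\omega t+im\varphi}Y(x)\Delta^{-1/2}u(r)$. Then
\begin{gather}
H_{a\nu}Y=\Lambda Y,\qquad
H_\gamma=-\partial_x(1-x^2)\partial_x+\frac{m^2}{1-x^2}+\gamma^2x^2,\\
u''=Uu,\qquad
U=\frac{\nu^2q-4iamM\nu r+\Lambda\Delta-a^2m^2-d^2/4}{\Delta^2}.
\end{gather}
The exponents at $r_\pm$ are $\frac12+\sigma_\pm$ and $\frac12-\sigma_\pm$, where
\begin{equation}
\sigma_\pm=\frac{2Mr_\pm\nu-iam}{d},\qquad \sigma_+-\sigma_-=2M\nu .
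\end{equation}
For $\mathrm{Re}\,\nu>0$ we use four solutions:
\begin{align}
f&\sim\frac{(r-r_+)^{1/2-\sigma_+}}{\Gamma(1-2\sigma_+)},&
g&\sim(r-r_+)^{1/2+\sigma_+}&&(r\to r_+),\\
w&\sim e^{\nu r}r^{2M\nu},&
v&\sim e^{-\nu r}r^{-2M\nu}&&(r\to\infty).
\end{align}
Here $f$ is the ingoing Frobenius solution, normalized so that it has no poles in
$\nu$. The solutions $g$ and $v$ are recessive at $r_+$ and $+\infty$. The
solution $w$ has the stated behaviour for $-\pi/2<\arg(\nu r)<5\pi/2$. It is the
outgoing wave, continued from $\mathrm{Im}\,\omega>0$ through
$\mathrm{Re}\,\omega>0$.

Write $W(y_1,y_2)=y_1y_2'-y_1'y_2$. The quasinormal frequencies with
$\mathrm{Re}\,\omega=\mathrm{Im}\,\nu>0$ are the zeros of $W(w,f)$. Those with
$\mathrm{Re}\,\omega<0$ follow from the symmetry
$(\omega,m)\to(-\bar\omega,-m)$. We find all zeros of large modulus in
\begin{equation}
\mathcal S=\{\,|\arg\nu|\le\pi/2-\eta,\ \ \mathrm{Im}\,\nu\ge-C\,\},
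\end{equation}
with $\eta>0$ small and $C$ large. All estimates are uniform in $\mathcal S$, for
fixed black hole and fixed angular labels.

For $a=0$ we have $\Lambda=\ell(\ell+1)$. For $a>0$ we consider the
\emph{prolate branches}, meaning the eigenvalues with $\Lambda=O(\nu)$. They are
holomorphic in $\nu$ and satisfy
\begin{equation}
\Lambda=(2k+1)a\nu+O(1),\qquad k=0,1,2,\dots\label{prolate}
\end{equation}
For real $\nu$ this is the classical asymptotics of the $k$-th prolate eigenvalue
\cite{MS}, with $k=\ell-|m|$.

To extend (\ref{prolate}) to $\mathcal S$, set $\gamma=s\xi$ and $x=y/\sqrt s$,
with $s\to+\infty$ and $\mathrm{Re}\,\xi>0$. The operator $\gamma^{-1}H_\gamma$
is accretive. Hence $(1+\gamma^{-1}H_\gamma)^{-1}$, extended by zero to
$L^2(\mathbb R)$, is holomorphic in $\xi$ and has norm at most one. A cut-off
Hermite function $\phi_k(\sqrt\gamma\,x)$ satisfies
\begin{equation}
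\|(H_\gamma-(2k+1)\gamma)\phi_k\|=O(1)\,\|\phi_k\| .\label{trial}
\end{equation}
For real $\xi$, this and the eigenvalue asymptotics give convergence of each
eigenfunction. So the resolvent converges in norm to that of
$\xi^{-1}(-\partial_y^2+\xi^2y^2)$. Vitali's theorem extends the convergence
locally uniformly to $\mathrm{Re}\,\xi>0$. The limit has the simple eigenvalues
$2k+1$, so the spectral projections converge. Applying them to (\ref{trial})
gives (\ref{prolate}).

\subsection{An exact quantization condition}

Let $T$ denote continuation counterclockwise around both $r_\pm$, and $T_+$
continuation around $r_+$ alone. Both preserve Wronskians. Put
\begin{equation}
\lambda_\pm=e^{2\pi i\sigma_\pm},\qquad
\lambda=\lambda_+/\lambda_-=e^{4\pi iM\nu},\qquad
\mu=\lambda_-+\lambda_-^{-1},
\end{equation}
and define
\begin{equation}
X_\pm=\frac{W(g,T^{\pm1}v)}{W(g,v)},\qquad Z=\frac{X_-}{\lambda},\qquad
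\epsilon=X_+X_--1=-\frac{W(g,Tg)W(v,Tv)}{W(g,v)^2}.
\end{equation}
The last equality is the Pl\"ucker identity for $g,Tg,v,Tv$. Since
$T+T^{-1}=\mathrm{tr}\,T$, we have $\tau\equiv\mathrm{tr}\,T=X_++X_-$. We assume
that $W(g,v)$, $Z$ and $\epsilon$ do not vanish. The estimates below show this
for large $\nu\in\mathcal S$.

Expanding a solution $y$ in $f$ and $g$ gives
\begin{equation}
T_+y=-\lambda_+^{-1}y+B(y)\,g,\qquad
B(y)=\frac{2\pi i\,W(y,f)}{\Gamma(1+2\sigma_+)} .
\end{equation}
By continuity this also holds when $2\sigma_+$ is an integer. Thus the
quasinormal condition is $B(w)=0$.

We have $T_+^{-1}y=-\lambda_+y-B(y)g$. Moreover $T_+^{-1}T$ is a monodromy around
$r_-$, so its trace is $-\mu$. Together with $T_+g=-\lambda_+g$, this gives
\begin{equation}
B(g)=\lambda_+^{-1}-\lambda_+,\qquad B(Tg)=\mu-\lambda_+\tau,\qquad
B(T^{-1}g)=\lambda_+^{-1}\tau-\mu .\label{B}
\end{equation}
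The behaviour of $w$ at $\arg r=0$ and $\arg r=2\pi$ gives $W(w,v)=-2\nu$ and
$W(Tw,v)=\lambda W(w,v)$. Therefore
\begin{equation}
w=\frac{W(w,v)}{W(v,Tv)}\,(T^{-1}v-\lambda v),\qquad
v=\frac{W(g,v)}{W(g,Tg)}\,(Tg-X_-g).\label{wv}
\end{equation}
So $B(w)$ is a nonzero multiple of
$(1+\lambda X_-)B(g)-X_-B(T^{-1}g)-\lambda B(Tg)$. With (\ref{B}) and
$\tau=X_-+(1+\epsilon)/X_-$, this expression equals
\begin{equation}
(X_--\lambda)\Big(\mu-\frac{X_-}{\lambda_+}-\frac{\lambda_+}{X_-}\Big)
-\frac{\epsilon\,(X_--\lambda\lambda_+^2)}{\lambda_+X_-}
=-\frac{\lambda^2}{\lambda_+Z}\,E,
\end{equation}
where
\begin{equation}
E=(Z-1)^2(Z-\lambda_-^2)+\epsilon\lambda^{-2}(Z-\lambda_+^2).\label{E}
\end{equation}
Hence $W(w,f)$ and $E$ have the same zeros, with the same multiplicities. The
squared factor comes from the identity $\sigma_+-\sigma_-=2M\nu$, which is the
equality of two masses in the gauge theory description of \cite{AGH}.

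\subsection{WKB paths}

Put $p=\sqrt q/\Delta$, positive on $(r_+,\infty)$, and fix $r_0>r_+$. Define
\begin{equation}
\Pi=\nu p+\frac{(2k+1)a\Delta-4iamMr}{2\Delta\sqrt q},\qquad
z=\int_{r_0}^rp\,dr,\qquad S=\int_{r_0}^r\Pi\,dr .
\end{equation}
Continued along the real axis, $\Pi$ has residues $\sigma_+$ at $r_+$ and
$-\sigma_-$ at $r_-$. At infinity $\Pi=\nu+2M\nu/r+O(\nu r^{-2})$. We call
$\mathrm{Im}\,z$ the \emph{height}, and a curve of constant height
\emph{horizontal}. A path from $r_+$ or $+\infty$ is \emph{admissible} if it
starts horizontally, avoids the zeros of $q$, and its image in the $z$ plane is a
graph over $\mathrm{Re}\,z$ with slope at most $\tan(\eta/2)$ in modulus. On such
a path $\mathrm{Re}\,S$ is monotone for all large $\nu\in\mathcal S$.

We use Olver's theorem (\cite{Olver}, Chap.~6, Thm.~11.1). On a path where
$\mathrm{Re}\,S$ is monotone, the recessive solution and its derivative have the
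Liouville--Green form, with relative error of the order of
\begin{equation}
\int\Big|\Pi^{-1}\big[\Pi^{1/2}(\Pi^{-1/2})''+\Pi^2-U\big]\Big|\,|dr|
\end{equation}
when this integral is small. By (\ref{prolate}) the bracket is bounded in $\nu$.
Its double pole at $r_+$ cancels, and it is $O(r^{-2})$ at infinity. The integral
is therefore $O(1/\nu)$ on admissible paths. After rescaling $g$ and $v$, which
changes neither $X_\pm$ nor $\epsilon$,
\begin{equation}
g\simeq\Pi^{-1/2}e^{S},\qquad v\simeq\Pi^{-1/2}e^{-S},\qquad W(g,v)\simeq-2 .
\label{wkb}
\end{equation}
Here $\simeq$ means equality up to a factor $1+O(1/\nu)$. The last relation is
obtained on $(r_+,\infty)$.

We now construct admissible paths to the negative axis for $a>0$. We work in the
upper half-plane $\mathbb H$ and obtain the lower paths by reflection. Three
horizontal rays leave each simple zero of $q$. Along a ray $\mathrm{Re}\,z$ is
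strictly monotone, and $z$ has at most two branches in $\mathbb H$. So a ray in
$\mathbb H$ must end at another zero of $q$, on a real interval where $q<0$, or
at $r_+$, $r_-$ or infinity.

The height is $0$ on $(r_+,\infty)$. Passing above $r_+$ and $r_-$, the residues
raise it to $2\pi Mr_+/d$ and then lower it to $2\pi M$ on $(0,r_-)$. Following a
large semicircle instead gives height $2\pi M$ on $(-\infty,r_1)$. On these
branches, rays ending at $r_-$ or running to $-\infty$ have height at least
$2\pi M$. Rays in $\mathbb H$ running to $+\infty$ have positive height. Near
$r_+$ and near $+\infty$ the map $z$ is injective in $\mathbb H$, so at most one
ray of a given height ends at each.

\emph{Spin dominated case.} Call \emph{inner} the branch continued along the real
axis, and \emph{outer} the one continued along a large semicircle. They are
exchanged by $z\to2z(r_c)-z$. At $r_1$ their heights are $2\pi M-2I$ and
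$2\pi M$. Hence $r_c$ has height $2\pi M-I$, and this value is invariant under
the exchange. It is not attained at $r_1$, at $0$, at $r_-$ or towards $-\infty$,
and it is attained at exactly one point $r_*$ of $(r_1,0)$. The three rays from
$r_c$ must therefore end at $r_*$, $r_+$ and $+\infty$, one at each.

Take nearby horizontal curves on the two sides of the ray to $r_*$, and tilt them
slightly so that they end at $r_*$. This gives an admissible path from $+\infty$
on the outer branch and one from $r_+$ on the inner branch. On the outer branch
$\mathrm{Re}\,z$ decreases from $r_c$ to $r_*$, and on the inner branch it
increases. Thus
\begin{equation}
h'\equiv\mathrm{Re}\,\big(z^{\rm in}-z^{\rm out}\big)(r_*)>0 .
\end{equation}

\emph{Charge dominated case.} Now $z$ is single valued in $\mathbb H$. We can
compute the height of $(r_2,r_3)$ from either side. This shows that the integrals
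of $|p|$ over $(r_1,r_2)$ and $(r_3,0)$ are both equal to $I$, and that the height
is $2\pi M-I$. From $r_2$ to $r_3$, $\mathrm{Re}\,z$ decreases by $h$. It
increases along the ray from $r_2$ into $\mathbb H$ and decreases along the ray
from $r_3$, so neither ray reaches the other point. The height excludes $r_-$,
$-\infty$ and the remaining points where $q\le0$. The first ray therefore ends at
$+\infty$ and the second at $r_+$.

Nearby horizontal curves give admissible paths from $+\infty$ to $(r_1,r_2)$ and
from $r_+$ to $(r_3,0)$. After a slight tilt, they also give paths from both ends
to a point $r_*\in(r_2,r_3)$.

In both cases a ray of height $2\pi M-I$ runs to $+\infty$, so
\begin{equation}
0<I<2\pi M .\label{Ibound}
\end{equation}

\subsection{The rotating black hole}

Let $\uparrow$ and $\downarrow$ denote continuation from $(r_+,\infty)$ to the
negative axis through the upper and lower half-planes. Then
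\begin{equation}
W(y_1,Ty_2)=W(y_{1\downarrow},y_{2\uparrow}),\qquad
W(y_1,T^{-1}y_2)=W(y_{1\uparrow},y_{2\downarrow}).
\end{equation}
We abbreviate
\begin{equation}
\mathcal I=I\nu-(k+\tfrac12)I_0-imI_1,\qquad
\mathcal H=h\nu+(k+\tfrac12)h_0+imh_1,\qquad N=4\pi M\nu-2\mathcal I .
\end{equation}
Where $q<0$, $\Pi$ equals $\pm i$ times a function whose integral over that set
is $2\mathcal I$. For $D<0$ each of the two intervals contributes $\mathcal I$,
by the residue theorem and $\sigma_+-\sigma_-=2M\nu$.

We shall repeatedly use one consequence of Rouch\'e's theorem. Suppose
$F=L\nu+\text{const}+O(\nu^{-\alpha})$ is holomorphic, with $\alpha>0$ and
$\mathrm{Re}\,L>0$. Then $F=\pi(n+\frac12)$ has exactly one root for each large
$n$. The root is simple, and dropping the remainder moves it by $O(n^{-\alpha})$.

\emph{Spin dominated case.} At $r_*$, $\arg p_\uparrow$ is $-3\pi/2$ on the inner
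branch and $-\pi/2$ on the outer one. The lower values have the opposite signs.
In each Wronskian the two arguments differ by $2\pi$, so (\ref{wkb}) gives
\begin{equation}
X_-\simeq-e^{S^{\rm in}_\uparrow-S^{\rm out}_\downarrow},\qquad
X_+\simeq-e^{S^{\rm in}_\downarrow-S^{\rm out}_\uparrow}.
\end{equation}
The exponents add up to $2h'\nu+\text{const}$. Their difference is the sum of an
inner and an outer loop integral through $r_*$. The poles contribute $4\pi iM\nu$
to the first, and the large circle contributes $4\pi iM\nu$ to the second. The
intervals $(r_*,0)$ and $(r_1,r_*)$ together contribute $-4i\mathcal I$. Hence
\begin{equation}
X_\mp\simeq-\exp(h'\nu+\text{const}\pm iN).\label{Xspin}
\end{equation}
Both $\epsilon$ and $Z$ are exponentially large in $\mathcal S$, while
$\lambda_\pm$ are bounded. By (\ref{E}), $E=0$ is then equivalent to
$X_-^2\simeq-\epsilon\simeq-X_+X_-$. This means $e^{2iN}\simeq-1$, that is,
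\begin{equation}
(4\pi M-2I)\,\nu+(2k+1)I_0+2imI_1=\pi(n+\tfrac12).\label{spin}
\end{equation}

\emph{Charge dominated case.} On $(r_1,r_2)$, $(r_2,r_3)$ and $(r_3,0)$ we have
$\arg p_\uparrow=-\arg p_\downarrow=-\pi/2$, $-\pi$ and $-3\pi/2$, respectively.
At $r_*$ we have $S_\uparrow-S_\downarrow=4\pi iM\nu-2i\mathcal I=iN$, so
$X_\mp\simeq-e^{\pm iN}$. On the two outer intervals $S_\uparrow+S_\downarrow$ is
constant, and (\ref{wkb}) gives
\begin{equation}
W(v_\downarrow,v_\uparrow)\simeq2i\,e^{-(S_\uparrow+S_\downarrow)(r_2)},\qquad
W(g_\downarrow,g_\uparrow)\simeq2i\,e^{(S_\uparrow+S_\downarrow)(r_3)} .
\end{equation}
Since $\int_{r_2}^{r_3}\Pi\,dr=-\mathcal H$, we conclude that
\begin{equation}
Z\simeq-e^{-2i\mathcal I},\qquad \epsilon\simeq e^{-2\mathcal H}.\label{Zeps}
\end{equation}

Suppose first that $\mathrm{Im}\,\nu\ge C$. For large $C$, $|Z|$ is large, and
$E=0$ becomes $e^{2iN+2\mathcal H}\simeq-1+O(1/Z)$. This confines $\nu$ to a
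bounded distance from the ray $\arg\nu=\arctan[h/(4\pi M-2I)]$. There $1/Z$ is
exponentially small, and we obtain the tilted tower
\begin{equation}
(4\pi M-2I-ih)\,\nu+(k+\tfrac12)(2I_0-ih_0)+m(2iI_1+h_1)=\pi(n+\tfrac12).
\label{tilt}
\end{equation}

Now let $|\mathrm{Im}\,\nu|\le C$. The second term of $E$ is
$O(e^{-2h\mathrm{Re}\,\nu})$. The factors $Z-1$ and $Z-\lambda_-^2$ have simple
zeros, located respectively by
\begin{gather}
I\nu-(k+\tfrac12)I_0-imI_1=\pi(n+\tfrac12),\label{doublet}\\
\Big(I+\frac{4\pi Mr_-}{d}\Big)\nu-(k+\tfrac12)I_0
-im\Big(I_1+\frac{2\pi a}{d}\Big)=\pi(n+\tfrac12).\label{single}
\end{gather}
Surround these zeros by discs of radius $e^{-h\mathrm{Re}\,\nu/2}$. Outside the
discs the first term of $E$ is at least a constant times
$e^{-3h\mathrm{Re}\,\nu/2}$ in modulus, so it dominates. By Rouch\'e's theorem,
$E$ has two zeros for each root of (\ref{doublet}), one for each root of
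(\ref{single}), and no others in the strip.

It remains to resolve the doublets. On $(r_3,0)$ the cubic $c$ is increasing, so
$-q\le2a^2(M+b)|r|$. Also $\Omega_-=r_+/(2Ma)\le(M-b)/(Ma)$. Hence
$-q\,\Omega_-<2aM|r|$ on that interval, and
\begin{equation}
I_1/I>\Omega_->\Omega_+ .
\end{equation}
Along (\ref{doublet}), $\mathrm{Re}\,\omega\to mI_1/I$. Since
$\mathrm{Im}\,\sigma_\pm=2Mr_\pm(\mathrm{Re}\,\omega-m\Omega_\pm)/d$, both
$|\lambda_\pm|$ stay away from $1$ when $m\ne0$. Near a doublet, $E=0$ then reads
$Z-1=\pm G\sqrt\epsilon$, with $G$ holomorphic and $|G|$ bounded above and below.
Each sign gives one root, at a distance of order $|\epsilon|^{1/2}$ from the zero
of $Z-1$, and the two roots lie on opposite sides of it. We have proved:

\medskip\noindent\textbf{Theorem 1.} \emph{Let $a>0$ and $D\neq0$, and fix $m$ and
a prolate branch $k$. The zeros of $W(w,f)$ of large modulus in $\mathcal S$,
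counted with multiplicity and up to errors $O(1/n)$, are the following.}

\emph{(i) If $D>0$, the roots of (\ref{spin}).}

\emph{(ii) If $D<0$, the roots of (\ref{tilt}) and (\ref{single}), and the roots
of (\ref{doublet}) taken twice. For $m\ne0$ the two members of a doublet are
distinct, and their separation lies between two positive constant multiples of
$e^{-\pi hn/I}$.}\medskip

The tilted tower lies on the physical sheet. In each vertical tower
$\mathrm{Re}\,\omega$ tends to a nonzero constant times $m$. For $m\neq0$, the
reflection symmetry therefore places each such tower on the physical sheet exactly
once. For $m=0$ the vertical towers approach the branch cut, and our estimates do
not decide from which side. At $b=0$, (\ref{spin}) is the formula of Keshet and
Hod \cite{KH}, with their contour deformed onto the real axis.

\subsection{The static black hole}

For $a=0$ we have $\lambda_-=1$, $\lambda_+=\lambda$, $p=(r+2b)/(r-r_+)$ and
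$\Pi=\nu p$. The function $z=r+2M\ln(r-r_+)+\text{const}$ maps $\mathbb H$ onto
the upper half-plane slit along a half-line of height $2\pi M$. The tip of the
slit is $z(-2b)$. Curves just below the slit give admissible paths from $r_+$ and
$+\infty$ to a point of $(-2b,0)$. As before, $X_\mp\simeq-\lambda^{\pm1}$, so
$Z\simeq-1$.

To find $\epsilon$ we match to Bessel functions, as in \cite{MN}. The function
$\psi=p^{1/2}u$ obeys
\begin{equation}
\partial_z^2\psi=(\nu^2+V)\psi,\qquad
V=\frac{\ell(\ell+1)\Delta}{P^2}+P^{-1/2}\partial_z^2P^{1/2}.
\end{equation}
Put $\zeta=z-z(-2b)$ near $r=-2b$, and $\zeta=z(0)-z$ near $r=0$. To leading
order $P^{1/2}$ is proportional to $\zeta^{1/4}$ and $\zeta^{1/2}$, respectively.
Thus
\begin{equation}
V=(j^2-\tfrac14)\zeta^{-2}+O(\zeta^{-3/2}),\qquad
j=\tfrac14\ \text{at }r=-2b,\qquad j=0\ \text{at }r=0 .
\end{equation}
The estimate also holds on the whole half-line $\zeta>0$, which leads to
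$+\infty$ in the first case and to $r_+$ in the second. The recessive solution on
it is $e^{-\nu\zeta}y$, where
\begin{equation}
y(\zeta)=1+\int_\zeta^\infty\frac{1-e^{-2\nu(\zeta'-\zeta)}}{2\nu}
V(\zeta')y(\zeta')\,d\zeta' .\label{volterra}
\end{equation}
On $\zeta\ge1/|\nu|$ the integral of $|V/\nu|$ is bounded, and the remainder in
$V$ contributes $O(\nu^{-1/2})$ to it. Let $s=\nu\zeta$ and
$\chi_j(s)=(2s/\pi)^{1/2}K_j(s)$. By Gronwall's inequality, at $|s|=1$ the
solution and its $s$-derivative agree with those of $\chi_j$ up to
$O(\nu^{-1/2})$. This persists along a full turn of the circle $|s|=1$, where the
equation differs from that of $\chi_j$ by $O(\nu^{-1/2})$.

The continuation formula
$K_j(se^{\pm2\pi i})=e^{\mp2\pi ij}K_j(s)\mp2\pi i\cos(\pi j)I_j(s)$ gives
\begin{equation}
W_s\big(\chi_j(se^{\pm2\pi i}),\chi_j(s)\big)=\mp4i\cos\pi j .
\end{equation}
We compare the solutions on $(-2b,0)$, where
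$p_\downarrow^{-1/2}=-p_\uparrow^{-1/2}$, with $\arg\zeta$ measured along the
upper route. There $v_\downarrow$ involves $\chi_{1/4}(se^{2\pi i})$, with
$ds/dr=\Pi$. Likewise $g_\downarrow$ involves $\chi_0(se^{-2\pi i})$, with
$ds/dr=-\Pi$. Up to factors $1+O(\nu^{-1/2})$,
\begin{equation}
W(v_\downarrow,v_\uparrow)=2\sqrt2\,i\,e^{-(S_\uparrow+S_\downarrow)(-2b)},\quad
W(g_\downarrow,g_\uparrow)=4i\,e^{(S_\uparrow+S_\downarrow)(0)},\quad
\epsilon=2\sqrt2\,e^{-2h\nu},
\end{equation}
with $h$ given by (\ref{hstatic}). Now
$E=(Z-1)^3-\epsilon+\epsilon\lambda^{-2}Z$, so $E=0$ is equivalent to
\begin{equation}
e^{2\omega(4\pi M-ih)}=-2\sqrt2\,\big[1+O(\omega^{-1/2})\big].\label{static}
\end{equation}

We can also exclude modes near the real axis. In the $z$ plane, $V$ is
holomorphic for $|\mathrm{Im}\,z|<2\pi M$ and for large $|\mathrm{Re}\,z|$. For
small $\beta>0$ it is therefore holomorphic and integrable on the line
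$z\in e^{i\beta}\mathbb R$. When $-\beta<\arg\omega\le0$, $f$ and $w$ are the
recessive solutions at the two ends of this line. The analogue of
(\ref{volterra}) shows that they are proportional to
$e^{\mp i\omega z}[1+O(1/\omega)]$ on the whole line, so they are independent for
large $\omega$. Choosing $\eta<\beta$, we have proved:

\medskip\noindent\textbf{Theorem 2.} \emph{Let $a=0$ and $0<b<M$, and fix $\ell$.
The quasinormal frequencies of large modulus with $\mathrm{Re}\,\omega\ge0$ and
$\mathrm{Im}\,\omega<0$ are simple, and they are exactly}
\begin{equation}
\omega_n=\frac{\frac34\ln2-i\pi(n+\frac12)}{4\pi M-ih}+O(n^{-1/2}),\qquad
h=2M\ln\frac{M}{M-b}-2b .
\end{equation}

The real part grows linearly with $n$, so the limit $(8\pi M)^{-1}\ln3$ reported
in \cite{TN,CJ} is incorrect for every $Q\ne0$. The calculation in \cite{CJ}
matches solutions only at the curvature singularity $r=0$ and omits the critical
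point $r=-2b$ of the tortoise coordinate. There is no conflict with (\ref{ln3}),
because our estimates are not uniform as $b\to0$.

\section{Area spectrum of a Sen black hole}

Each tower has the form $\nu_n=\pi n/L+\text{const}+o(1)$. The lengths $L$ are
\begin{align}
\text{spin dominated:}&\quad L_0=4\pi M-2I,\\
\text{charge dominated:}&\quad L_0=4\pi M-2I-ih,\quad L_1=I,\quad
L_2=I+4\pi Mr_-/d,\\
\text{static:}&\quad L_0=4\pi M-ih,
\end{align}
where a doublet counts as one level. Maggiore's frequency is
$\Delta\omega=\pi/|L|$. Equating $\hbar\Delta\omega$ to the left side of
(\ref{first}) gives
\begin{equation}
\Delta A=8\pi l_p^2\,\frac{\pi/\kappa}{|L|},\qquad
\frac\pi\kappa=\frac{4\pi Mr_+}{d}=4\pi M+\frac{4\pi Mr_-}{d}.\label{area}
\end{equation}
For spin dominated and for static black holes, respectively, this is
\begin{equation}
\Delta A=\frac{r_+}{d}\,\frac{8\pi l_p^2}{1-I/2\pi M}>8\pi l_p^2,\qquad
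\Delta A=\frac{8\pi l_p^2}{\sqrt{1+(h/4\pi M)^2}}<8\pi l_p^2 .\label{areas}
\end{equation}
The static spacing tends to zero in the extremal limit $b\to M$.

In the charge dominated region, (\ref{Ibound}) gives $L_1<L_2<\pi/\kappa$, so both
vertical towers give more than $8\pi l_p^2$. For the tilted tower, $\Delta A$ is
real analytic on this connected region. By (\ref{hstatic}) it tends to the static
value as $a\to0$. It can therefore equal $8\pi l_p^2$ only on a set of measure
zero.

The Euclidean period is nevertheless contained in the spectrum. When the three
lengths are added, the elliptic integral cancels from the real part:
\begin{equation}
\mathrm{Re}\,(L_0+L_1+L_2)=4\pi M+\frac{4\pi Mr_-}{d}=\frac\pi\kappa .
\end{equation}
In the static case $\mathrm{Re}\,L_0=4\pi M=\pi/\kappa$.

In the spin dominated case the missing length belongs to the total transmission
modes, defined by $W(v,f)=0$. By (\ref{B}) and (\ref{wv}), they obey
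$\lambda_+X_++X_-/\lambda_+=\mu$. For $|\mathrm{Im}\,\nu|\le C$, (\ref{Xspin})
reduces this to $2\pi\sigma_+-N=\pi(n+\frac12)+O(1/n)$. They therefore form one
tower, of length $\pi/\kappa-L_0$. This extends the Kerr relation of \cite{KN}.
We have obtained:

\medskip\noindent\textbf{Theorem 3.} \emph{Consider a nonextremal Sen black hole
with $Q\neq0$ and $D\ne0$.}

\emph{(i) Maggiore's prescription, applied to any one of its quasinormal towers,
gives (\ref{area}). This is larger than $8\pi l_p^2$ for every spin dominated
black hole and smaller for every static one. It differs from $8\pi l_p^2$ for
almost every charge dominated one.}

\emph{(ii) The lengths of the towers satisfy}
\begin{equation}
2\sum_i\mathrm{Re}\,L_i=\frac{2\pi}{\kappa}.\label{sum}
\end{equation}
\emph{The sum runs over the quasinormal towers and, in the spin dominated case,
also over the total transmission tower.}\medskip

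The right side of (\ref{sum}) is the period assumed in \cite{Zeng,Larranaga}. If
the transition frequency is defined by the period on the left side, then
$\Delta\omega=\kappa$, and (\ref{first}) gives $\Delta A=8\pi l_p^2$ with no
smallness assumption on spin or charge.

\section{Conclusions}

We have determined the highly damped scalar spectrum of the Sen black hole from
its boundary conditions. Across the curve $D=0$ the Kerr-like tower tilts away
from the imaginary axis and two further towers appear, one made of doublets. For
the static black hole, (\ref{static}) replaces the $\ln3$ law. The agreement
between the periodicity and quasinormal mode approaches claimed in
\cite{Larranaga} therefore fails for individual towers, as does the charge
independent spacing of \cite{Wei}. What holds instead is the sum rule (\ref{sum}).

Our results do not cover the curve $D=0$ or extremal black holes. For $a>0$ they
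also leave out the angular branches on which $\Lambda$ grows faster than
$\omega$, and the frequencies close in argument to the real axis. The theorems
concern the classical wave equation. The step from a classical frequency to a
quantum of area remains a postulate, as in the earlier treatments.

\end{document}
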